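\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qa}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sp}{Sp}

\title{Class polynomials in every dimension in quasi-linear time}
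\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a CM field of fixed degree $2g$ with real subfield $F$, and let $\Delta=|\Disc(E)/\Disc(F)|$. We show that the class polynomials of $E$, for any fixed modular invariants, have logarithmic height $O(\Delta^{1/2}(\log\Delta)^{g+1})$ and can be computed deterministically in time $\Ot(\Delta)$. The exponent is optimal. For $g=2$ this improves Streng's exponent $7/2$, and for $g\geq3$ it appears to be the first proven running time. No unproved hypothesis is used.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the definition of class polynomials. Let $\A_g$ be the coarse moduli space over $\Q$ of principally polarized abelian varieties of dimension $g$. Fix a variety $Y$ over $\Q$, a morphism $Y\to\A_g$ which is injective on complex points, and regular functions $j_1,\dots,j_m$ on $Y$ defined over $\Q$. The main examples are the moduli spaces of curves of genus two, of hyperelliptic curves of genus three, and of plane quartics, with the absolute invariants of Igusa, Shioda and Dixmier--Ohno. We view $Y(\C)$ as a subset of $\A_g(\C)$. For a finite set $Z\subset Y(\C)$ put
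$$H_Z(T)=\prod_{x\in Z}(T-j_1(x)),\qquad \widehat H_{Z,k}(T)=\sum_{x\in Z}j_k(x)\prod_{y\in Z,\ y\neq x}(T-j_1(y)).$$
If $j_1$ separates the points of $Z$, then $j_k(x)=\widehat H_{Z,k}(j_1(x))/H_Z'(j_1(x))$, so these polynomials encode all the invariants \cite{GHKRW}.

Let $E$ be a CM field of degree $2g$ with real subfield $F$, and set
$$\Delta=|\Disc(E)|/\Disc(F).$$
Let $Z_E\subset\A_g(\C)$ be the finite set of points admitting an action of $\Oo_E$ on which the Rosati involution is complex conjugation. The \emph{class polynomials} of $E$ are $H_Z$ and the $\widehat H_{Z,k}$ for $Z=Z_E\cap Y(\C)$. They have rational coefficients. Computing them is the main step in the CM method for constructing curves over finite fields with a prescribed zeta function.

\begin{prob}\label{problem}
Bound the numerators and denominators of the class polynomials, and compute these polynomials, with a proof of correctness, in time close to their size.
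\end{prob}

For $g=1$ and the usual $j$-invariant there are no denominators, and time $\Delta^{1+o(1)}$ is reached by several methods; see Enge \cite{En} and Sutherland \cite{Su}. For $g=2$ the denominators were studied by Goren--Lauter \cite{GL}, Bruinier--Yang \cite{BY} and Lauter--Viray \cite{LV}. Using \cite{GL}, Streng \cite{St} obtained the proven running time $\Ot(\Delta^{7/2}\Disc(F)^2)$ for primitive quartic fields, under a condition on the ramification at $2$ and $3$. The much faster algorithm of Enge--Thom\'e \cite{ET} is heuristic. For $g=3$ there are bounds on primes of bad reduction \cite{K1}. These do not control the exponents, and the invariants of a plane quartic also have denominators at primes of hyperelliptic reduction, which can be very large \cite{K2}. In practice one guesses the answer numerically and certifies it afterwards \cite{CMSV}. We know of no earlier running time bound for $g\geq3$.

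We solve Problem \ref{problem} for every $g$. Throughout, implied constants may depend on $g$, $Y$ and the $j_k$, time is counted in bit operations, and $\Ot(X)$ means $X(\log X)^{O(1)}$.

\begin{thm}\label{size}
The class polynomials of $E$ have degree $O(\Delta^{1/2}(\log\Delta)^g)$. After multiplication by their least common denominator, all their coefficients are integers of
$$O\big(\Delta^{1/2}(\log\Delta)^{g+1}\big)$$
bits.
\end{thm}

\begin{thm}\label{main}
There is a deterministic algorithm which, given $\Oo_E$, computes the class polynomials of $E$ in time $\Ot(\Delta)$.
\end{thm}

There is no condition on the ramification, the Galois group or the CM types of $E$. The exponent of $\Delta$ in Theorem \ref{main} cannot be lowered, because the output can have $\Delta^{1-o(1)}$ bits (\S\ref{optimal}).

One may also want a single Galois orbit, which can be much smaller than $Z_E$, or an order which is not maximal. Our last result covers every CM point $x$, simple or not. Let $L_x\subset\C$ be the field generated by all complex images of the centre of its endomorphism algebra. Its degree is bounded in terms of $g$.

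\begin{thm}\label{orbit}
For every $\epsilon>0$ there is a probabilistic algorithm with the following properties. The input is a period matrix, of bit size $s$, of a CM point $x\in Y(\C)$. With probability at least $3/4$, the output is $H_Z,\widehat H_{Z,k}\in L_x[T]$ for $Z=\Gal(\Qa/L_x)\cdot x$. The expected running time is $s^{O(1)}+O_\epsilon(|Z|^{2+\epsilon})$.
\end{thm}

We have not made the constants explicit. Those in Theorem \ref{orbit} are ineffective, since they come from the Brauer--Siegel theorem. That theorem is not used for Theorems \ref{size} and \ref{main}.

\subsection{Proof sketch of Theorems \ref{size} and \ref{main}}

The usual approach bounds the denominators one prime at a time, and separately bounds the distance from the CM points to the poles of the invariants. We bound the sum of all these local terms at once. That sum is a Weil height, so it is controlled by the Faltings height.

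Let $\chi$ be the quadratic character of $E/F$. By the averaged Colmez formula, the Faltings height of a point of $Z_E$ is at most $1/L(1,\chi)$, up to logarithms. The number of points is $O(\Delta^{1/2}L(1,\chi))$. In the total height the factor $L(1,\chi)$ cancels, so exceptional zeros do no harm. This gives Theorem \ref{size}.

It follows that $\Ot(\Delta^{1/2})$ bits of precision suffice both to decide which CM points lie on $Y$ and to recognize the coefficients. We list the period matrices by an analogue of the enumeration of reduced binary forms, which needs neither class groups nor units. We then evaluate their theta constants in quasi-linear time and multiply out.

\subsection{Paper outline}

Section 2 contains background on heights, theta constants and complex multiplication. Theorem \ref{size} is proved in Section 3. In Section 4 we list the period matrices, and in Section 5 we evaluate the invariants. Section 6 contains the proof of Theorem \ref{main} and of its optimality, and Section 7 the proof of Theorem \ref{orbit}.

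\section{Background}

\subsection{Computational conventions}

The ring $\Oo_E$ is given by a multiplication table with entries of $O(\log\Delta)$ bits. Lattice reduction brings any table into this form in polynomial time. Algebraic numbers of bounded degree are represented exactly, by a minimal polynomial and an isolating box. For such numbers of bit size $s$, arithmetic and comparisons take time $s^{O(1)}$, and an approximation to $P$ bits takes time $s^{O(1)}+\Ot(P)$. We use fast multiplication of integers and polynomials, and the quasi-linear algorithms for square roots, exponentials \cite{Br} and continued fractions \cite{Sc}.

\subsection{Siegel sets}

Write a point of the Siegel upper half space as $\tau=X+i\,{}^tU\,\mathrm{diag}(d_1,\dots,d_g)\,U$, with $X$ real and $U=(u_{ik})$ real, upper triangular and unipotent. The Siegel set $\Sg_t$ is defined by
$$|X_{ik}|\leq t,\qquad |u_{ik}|\leq t,\qquad d_1\geq 1/t,\qquad d_i\leq t\,d_{i+1}.$$
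We fix an integer $t$, large in terms of $g$, and put $\Sg=\Sg_t$. By a theorem of Siegel, only finitely many $\gamma\in\Sp_{2g}(\Z)$ satisfy $\gamma\Sg\cap\Sg\neq\emptyset$ \cite{Kl}. We write $x(\tau)$ for the point of $\A_g(\C)$ with period matrix $\tau$.

\subsection{Theta constants}

Let $I=\frac12\Z^g/\Z^g$, represented by $\{0,\frac12\}^g$. For $a\in I$ put
$$\theta_a(z,\tau)=\sum_{n\in\Z^g+a}\exp(\pi i\,{}^tn\tau n+2\pi i\,{}^tnz),\qquad \Theta(\tau)=\big(\theta_a(b,\tau)\big)_{a,b\in\{0,\frac12\}^g}.$$
The substitution $(n,n')\mapsto(\frac{n+n'}2,\frac{n-n'}2)$ gives the duplication formula
\begin{equation}\label{dup}
\theta_a(z,\tau)\,\theta_a(z',\tau)=\sum_{b\in I}\theta_b(z+z',2\tau)\,\theta_{a+b}(z-z',2\tau).
\end{equation}
For $\tau\in\Sg$ we have
\begin{equation}\label{thetasize}
1\leq\|\Theta(\tau)\|_\infty\ll1.
\end{equation}
The upper bound holds because the eigenvalues of $\mathrm{Im}\,\tau$ are bounded below. For the lower bound, \eqref{dup} gives $2^g\theta_0(b',2\tau)^2=\sum_{b\in I}\theta_0(b,\tau)\theta_0(b+b',\tau)$. Hence $\max_b|\theta_0(b,2^k\tau)|$ is non-increasing in $k$, and it tends to $1$.

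\begin{lem}\label{pieces}
There are finitely many tuples $(G_1,\dots,G_r;Q,P_1,\dots,P_m)$ of homogeneous polynomials over $\Qa$, with $\deg P_k=\deg Q$, with the following property. The point $x(\tau)$ lies in $Y(\C)$ if and only if, for one of the tuples, all the $G_i$ vanish at $\Theta(\tau)$ and $Q$ does not. For any such tuple, $j_k(x(\tau))=(P_k/Q)(\Theta(\tau))$.
\end{lem}

\begin{proof}
The map $\Theta$ induces an injective morphism from the finite cover $\A_g(4,8)$ of $\A_g$ to projective space \cite[Chapter V]{Ig}, and this morphism is defined over $\Qa$ \cite{Mu}. So the reduced pullback $Y'$ of $Y$ to this cover maps injectively to projective space. In characteristic zero, an injective morphism is an immersion on a nonempty open set. After shrinking this set, its image has the form $\{G_1=\dots=G_r=0,\ Q\neq0\}$. After replacing $Q$ by a power, each $j_k$ has the form $P_k/Q$ there. Now apply Noetherian induction to the closed complement in $Y'$.
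\end{proof}

\subsection{Heights}

Let $h$ be the absolute logarithmic Weil height and $h_F$ the stable Faltings height. We put $h^+=\max(1,h_F)$. By Bost \cite{Bo}, $h_F$ is bounded below in terms of the dimension. By Faltings \cite{Fa}, an isogeny of degree $n$ changes $h_F$ by at most $\frac12\log n$. We need the following consequence of Pazuki's comparison of the two heights \cite[Corollary 1.3]{Pa}.

\begin{thm}\label{pazuki}
If $x(\tau)\in\A_g(\Qa)$, then the projective point $\Theta(\tau)$ is algebraic and $h(\Theta(\tau))\ll h^+(x(\tau))$.
\end{thm}

With Lemma \ref{pieces} this gives, for all $x\in Y(\Qa)$,
\begin{equation}\label{jheight}
h(1:j_1(x):\dots:j_m(x))\ll h^+(x).
\end{equation}

\subsection{Complex multiplication}\label{cm}

The function $L(s,\chi)=\zeta_E(s)/\zeta_F(s)$ is entire and has conductor $\Delta$. Since $\Disc(F)^2$ divides $\Disc(E)$, we have $|\Disc(E)|\leq\Delta^2$. Also $\Delta\geq3$.

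Let $\X_E$ be the set of isomorphism classes of principally polarized complex abelian varieties of dimension $g$ together with an action of $\Oo_E$ as in the introduction. Its image $Z_E$ is finite and stable under $\mathrm{Aut}(\C)$, so it is a Galois-stable subset of $\A_g(\Qa)$. Let $\fD$ be the different of $E$. By \cite{ST}, $\X_E$ is the set of pairs $(\fa,\xi)$, with $\fa$ a fractional ideal and $\xi\in E^\times$, such that
\begin{equation}\label{pairs}
\bar\xi=-\xi,\qquad \xi\,\fa\,\bar\fa\,\fD=\Oo_E,
\end{equation}
modulo $(\fa,\xi)\sim(v^{-1}\fa,v\bar v\xi)$ for $v\in E^\times$. The CM type is $\Phi=\{\sigma:\mathrm{Im}\,\sigma(\xi)>0\}$, the variety is $\C^g/\Phi(\fa)$, and the Riemann form is $\Tr(\xi\bar uv)$. The associated Euclidean norm is
$$\|v\|^2=\sum_{\sigma:E\to\C}|\sigma(\xi)|\,|\sigma(v)|^2,$$
and $\fa$ has covolume $1$ for this norm because the polarization is principal.

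Colmez \cite{Co} showed that the Faltings height of an abelian variety with CM by $\Oo_E$ depends only on its type $\Phi$. We denote it by $h_F(\Phi)$. The average over $\Phi$ was determined by Andreatta--Goren--Howard--Madapusi Pera \cite{AGHM} and by Yuan--Zhang \cite{YZ}.

\begin{thm}\label{colmez}
With a constant $c_g$ depending only on $g$ and the normalization of $h_F$,
$$\frac1{2^g}\sum_\Phi h_F(\Phi)=-\frac12\,\frac{L'(0,\chi)}{L(0,\chi)}-\frac14\log\Delta+c_g.$$
\end{thm}

\section{The size of class polynomials}

The passage from the average to a single CM type in the next proof is due to Tsimerman \cite[Corollary 3.3]{Ts}, who obtained the ineffective bound $\Delta^{o(1)}$. We keep track of the dependence on $L(1,\chi)$. For other uses of such bounds, on bad reduction in genus two and on theta heights, see \cite{HP} and \cite{KP}.

\begin{prop}\label{oneheight}
We have $L(1,\chi)\ll(\log\Delta)^g$. Every abelian variety $A$ of dimension $g$ with CM by $\Oo_E$ satisfies
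$$h^+(A)\ll(\log\Delta)^{g+1}/L(1,\chi).$$
\end{prop}

\begin{proof}
Put $\delta=1/(2\log\Delta)$. On the line $\mathrm{Re}\,s=1+\delta$ we have $|L(s,\chi)|\leq\zeta(1+\delta)^g\ll\delta^{-g}$. The functional equation and the Phragm\'en--Lindel\"of principle give
$$|L(s,\chi)|\ll\delta^{-g}\Delta^{(1+\delta-\mathrm{Re}\,s)/2}\qquad(-\delta\leq\mathrm{Re}\,s\leq1+\delta,\ |\mathrm{Im}\,s|\leq1).$$
Thus $L(s,\chi)\ll\delta^{-g}$ for $|s-1|\leq\delta$. This proves the first claim, and Cauchy's estimate gives $L'(1,\chi)\ll(\log\Delta)^{g+1}$.

The functional equation also gives $-\frac{L'}L(0,\chi)=\frac{L'}L(1,\chi)+\log\Delta+O(1)$. So by Theorem \ref{colmez},
$$\frac1{2^g}\sum_\Phi h_F(\Phi)=\frac12\frac{L'(1,\chi)}{L(1,\chi)}+\frac14\log\Delta+O(1).$$
Each term on the left is bounded below by Bost's theorem. Therefore $h^+(A)\ll\log\Delta+|L'(1,\chi)|/L(1,\chi)$, and the two estimates above finish the proof.
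\end{proof}

\begin{lem}\label{count}
If $\X_E$ is not empty, then $|\X_E|\asymp\Delta^{1/2}L(1,\chi)$.
\end{lem}

\begin{proof}
By \eqref{pairs}, $\X_E$ is a torsor under the group of pairs $(\fb,\beta)$ with $\beta\in F^\times$ and $\beta\fb\bar\fb=\Oo_E$, modulo the pairs $(v^{-1}\Oo_E,v\bar v)$. This group is an extension of the kernel of the norm $\mathrm{Cl}(E)\to\mathrm{Cl}(F)$ by $\Oo_F^\times/\Nm_{E/F}\Oo_E^\times$, and the latter group has order at most $2^g$. The norm map on class groups is onto, since the Hilbert class field of $F$ is totally real. Finally, the class number formula gives
$$|\mathrm{Cl}(E)|/|\mathrm{Cl}(F)|=Q_E\,w_E\,(2\pi)^{-g}\Delta^{1/2}L(1,\chi),$$
where $Q_E\in\{1,2\}$ and $w_E=O(1)$ is the number of roots of unity in $E$.
\end{proof}

Multiplying these estimates gives the following.

\begin{cor}\label{total}
We have $|Z_E|\ll\Delta^{1/2}(\log\Delta)^g$ and
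$$\sum_{x\in Z_E}h^+(x)\ll B_E:=\Delta^{1/2}(\log\Delta)^{g+1}.$$
\end{cor}

\begin{proof}[Proof of Theorem \ref{size}]
Let $Z=Z_E\cap Y(\C)$. Extend each absolute value $v$ of $\Q$ to $\Qa$, and put
$$M_v=\prod_{x\in Z}\max(1,|j_1(x)|_v,\dots,|j_m(x)|_v).$$
Since $Z$ is Galois-stable, $\sum_v\log M_v=\sum_{x\in Z}h(1:j_1(x):\dots:j_m(x))$. This is $O(B_E)$ by \eqref{jheight} and Corollary \ref{total}. In the ring $\Qa[T,\varepsilon]/(\varepsilon^2)$ we have
\begin{equation}\label{product}
H_Z+\varepsilon\widehat H_{Z,k}=\prod_{x\in Z}\big(T-j_1(x)+\varepsilon j_k(x)\big).
\end{equation}
So every coefficient has $p$-adic absolute value at most $M_p$ and complex absolute value at most $3^{|Z|}M_\infty$. The least common denominator is therefore at most $\prod_pM_p$. After clearing it, the coefficients are at most $3^{|Z|}\prod_vM_v=e^{O(B_E)}$ in absolute value.
\end{proof}

\section{Listing the period matrices}

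A principally polarized abelian variety is described by a lattice $\Lambda\cong\Z^{2g}$ with its unimodular Riemann form $\psi$ and its Euclidean norm.

\begin{lem}\label{reduce}
Suppose that $\Lambda$ is given by data of bit size $s$, with a Gram matrix whose entries are algebraic of bounded degree. In time $s^{O(1)}$ one can compute a period matrix in $\Sg$ which depends only on the corresponding point of $\A_g$.
\end{lem}

We call this the \emph{reduced} period matrix of the point.

\begin{proof}
In fixed dimension a shortest vector can be found in polynomial time: apply LLL reduction to a rational approximation of the Gram matrix, and then compare boundedly many vectors exactly. Let $e_1$ be a shortest vector of $\Lambda$. The lattice $\{v\in\Lambda:\psi(v,e_1)=0\}/\Z e_1$, with the quotient norm, is a principally polarized lattice in the orthogonal complement of $\C e_1$. Repeat the construction in this lattice, and lift the resulting vectors.

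We obtain a basis $e_1,\dots,e_g$ of a primitive Lagrangian sublattice, and we may arrange that its Gram--Schmidt coefficients are at most $\frac12$ in absolute value. Let $a_1,\dots,a_g$ be its Gram--Schmidt lengths. Minimality at the $i$-th step gives $a_i^2\leq a_{i+1}^2+a_i^2/4$. Since $a_g$ is the minimum of a plane lattice of covolume $1$, we also have $a_g^2\leq2/\sqrt3$.

Complete $e_g,\dots,e_1$ to a symplectic basis, and let $\tau$ be the period matrix in the complex basis $e_g,\dots,e_1$. The Gram matrix of these vectors is $(\mathrm{Im}\,\tau)^{-1}$. Hence the $u_{ik}$ are bounded and $d_i=a_{g+1-i}^{-2}$, so $d_1\geq\sqrt3/2$ and $d_i\leq\frac43d_{i+1}$. After an integral translation, $\tau\in\Sg$.

All the period matrices of the same point which lie in $\Sg$ are now found by applying a fixed finite subset of $\Sp_{2g}(\Z)$. We output the least one in the lexicographic order on real and imaginary parts.
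\end{proof}

\begin{prop}\label{list}
The reduced period matrices of the points of $Z_E$ have bit size $(\log\Delta)^{O(1)}$. They can be listed deterministically, without repetition, in time $\Ot(\Delta)$.
\end{prop}

\begin{proof}
Let $(\fa,\xi)$ satisfy \eqref{pairs}. By Minkowski's theorem there is a nonzero $v\in\fa$ with $\|v\|^2\leq2g$. Passing to $(v^{-1}\fa,v\bar v\xi)$, we may assume that $1\in\fa$ and $\sum_\sigma|\sigma(\xi)|\leq2g$. Then $|\Nm\xi|\leq1$, the ideal $\fb=\fa^{-1}$ is integral, and
\begin{equation}\label{small}
\xi\in\fD^{-1},\quad \bar\xi=-\xi,\quad \Tr(\xi\bar\xi)\leq4g^2,\quad \fb\bar\fb=\xi\fD,\quad \Nm\fb\leq|\Disc(E)|^{1/2}\leq\Delta.
\end{equation}
Conversely, every solution of \eqref{small} with $\xi\neq0$ gives an element $(\fb^{-1},\xi)$ of $\X_E$. So it is enough to list these solutions.

We first list the possible $\xi$. Give $E\otimes\R$ the inner product $\Tr(u\bar v)$, for which $\Oo_E$ and $\fD^{-1}$ are dual lattices. Let $M=\{\xi\in\fD^{-1}:\bar\xi=-\xi\}$. Its dual $M^*$ is the orthogonal projection $\{(u-\bar u)/2:u\in\Oo_E\}$ of $\Oo_E$. The kernel of this projection is $\Oo_F$, so $M^*$ has covolume
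$$|\Disc(E)|^{1/2}\big/\big(2^g\Disc(F)\big)^{1/2}=2^{-g/2}\Delta^{1/2}.$$
A nonzero vector of $M^*$ is half an algebraic integer, so it has length $\gg1$. By transference, all successive minima of $M$ are $O(1)$. Let $b_1,\dots,b_g$ be an LLL-reduced basis of $M$. A vector of bounded length has $i$-th coordinate $O(1/|b_i|)$. Hence all the $\xi$ lie in an explicit box containing $O(\prod_i|b_i|^{-1})=O(\Delta^{1/2})$ points of $M$.

For each nonzero $\xi$ in this box, compute $\Nm(\xi\fD)$, and discard $\xi$ unless this is $n^2$ for an integer $n\leq\Delta$. Factor $n$ by trial division. Finding the primes of $E$ above a prime $p\mid n$ reduces in deterministic polynomial time to factoring polynomials of bounded degree modulo $p$ \cite[\S4]{Le}, which takes deterministic time $\Ot(p^{1/2})$ \cite{Sh}. So we factor $\xi\fD$ in time $\Ot(\Delta^{1/2})$. By the divisor bound this ideal has $O(\Delta^{1/4})$ divisors, and we test each of them as $\fb$.

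Altogether this takes time $\Ot(\Delta)$ and produces $O(\Delta^{3/4})$ pairs, each of bit size $(\log\Delta)^{O(1)}$. Apply Lemma \ref{reduce} to each pair, sort the results, and delete repetitions.
\end{proof}

\section{Evaluating the invariants}

Elkies and Kieffer \cite{EK} showed that theta functions can be evaluated in quasi-linear time, uniformly on reduced arguments. They descend from $2^K\tau$ to $\tau$ by the duplication formula, normalizing each series by its largest term. We include a short version of their argument, in which a fixed finite grid replaces their auxiliary vector.

\begin{prop}\label{theta}
Let $\tau\in\Sg$ have algebraic entries of bounded degree and bit size $s$. Then $\Theta(\tau)$ can be computed with absolute error $2^{-P}$ in deterministic time $\Ot(P)+s^{O(1)}$.
\end{prop}

\begin{proof}
Put $q(n)=\pi\,{}^tn(\mathrm{Im}\,\tau)n$ and $\delta_a=\min_{n\in\Z^g+a}q(n)$. We claim that there are constants $c,C>0$, depending only on $g$, such that
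\begin{equation}\label{gap}
q(n)-\delta_a\geq c|n|^2\qquad\text{for all }n\in\Z^g+a\text{ with }|n|\geq C.
\end{equation}
Indeed, $q(n)=\pi\sum_id_il_i(n)^2$ with $l_i(n)=n_i+\sum_{k>i}u_{ik}n_k$. Choose $i$ with $|l_i(n)|$ maximal, so that $|l_i(n)|\gg|n|$. By changing $n_i,n_{i-1},\dots,n_1$ by integers, we can make $|l_k|\leq\frac12$ for all $k\leq i$ without changing the other $l_k$. Hence $q(n)-\delta_a\geq\pi d_i(l_i(n)^2-O(1))$, and \eqref{gap} follows. In particular $\delta_a$ is a minimum over a fixed finite set.

For $k\geq0$ and real $z$, put $w_{k,a}(z)=\exp(2^k\delta_a)\,\theta_a(z,2^k\tau)$. The term of index $n$ in this series has modulus $\exp(-2^k(q(n)-\delta_a))$. All terms therefore have modulus at most $1$, and some term $n_0$ with $|n_0|<C$ has modulus $1$. By \eqref{gap}, $w_{k,a}(z)=O(1)$.

Let $\ell$ be an even integer and let $\Gamma=\frac1\ell\Z^g/2\Z^g$. The average of $w_{k,a}(z)\exp(-2\pi i\,{}^tn_0z)$ over $z\in\Gamma$ is the sum of the Fourier coefficients with $n\equiv n_0\pmod{\ell\Z^g}$. By \eqref{gap}, we can fix $\ell$ depending only on $g$ so that this sum has modulus at least $\frac12$. Thus
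\begin{equation}\label{large}
\max_{z\in\Gamma}|w_{k,a}(z)|\geq\tfrac12\qquad\text{for all }k,a.
\end{equation}
Formula \eqref{dup} becomes
\begin{equation}\label{dup2}
w_{k,a}(z)\,w_{k,a}(z')=\sum_{b\in I}e^{2^{k+1}(\delta_a-\delta_b-\delta_{a+b})}\,w_{k+1,b}(z+z')\,w_{k+1,a+b}(z-z').
\end{equation}
The exponential factors are at most $1$. To see this, take minimal vectors $n,n'$ for $b$ and $a+b$, and note that $2\delta_a\leq q(n+n')+q(n-n')=2\delta_b+2\delta_{a+b}$.

Suppose that we know every $w_{k+1,b}$ on $\Gamma$ with a small error $\rho$. Then \eqref{dup2} gives all the products $w_{k,a}(z)w_{k,a}(z')$, for $z,z'\in\Gamma$, with error $O(\rho)$. Summing boundedly many terms of the series gives each $w_{k,a}(z)$ with error $\frac1{100}$. By \eqref{large}, this locates a point $z_0$ with $|w_{k,a}(z_0)|\geq\frac13$, and it identifies the correct square root of $w_{k,a}(z_0)^2$. Taking this square root and dividing, we obtain $w_{k,a}$ on $\Gamma$ with error $O(\rho)$.

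Start at $K=\lceil\log_2P\rceil$, working with $P+O(K)$ bits. By \eqref{gap}, boundedly many terms give $w_{K,a}$ to this precision. Each of the $K$ steps loses $O(1)$ bits and uses $O(1)$ exponentials, square roots and arithmetic operations. Finally $\theta_a(b,\tau)=e^{-\delta_a}w_{0,a}(b)$, and $b\in\Gamma$ because $\ell$ is even.
\end{proof}

\begin{prop}\label{approx}
Let $Z'\subset\A_g(\Qa)$ be a set of $N$ points, given by period matrices as in Proposition \ref{theta}, and let $Z=Z'\cap Y(\C)$. Suppose that we are given $B$ with
$$\sum_{x\in Z'}h^+(x)\leq B\qquad\text{and}\qquad[\Q(x):\Q]\,h^+(x)\leq B\quad\text{for all }x\in Z'.$$
Then for any constant $C$, the coefficients of $H_Z$ and the $\widehat H_{Z,k}$ can be computed with absolute error $e^{-CB}$ in deterministic time $\Ot(NB)+Ns^{O(1)}$.
\end{prop}

\begin{proof}
Let $x=x(\tau)\in Z'$, and let $G$ be any of the polynomials in Lemma \ref{pieces}. Let $\vartheta$ be a coordinate of $\Theta(\tau)$ of largest modulus. The number $G(\Theta(\tau)/\vartheta)$ is algebraic. Its degree is $O([\Q(x):\Q])$, because $\A_g(4,8)$ is a fixed finite cover, and its height is $O(h^+(x))$ by Theorem \ref{pazuki}. By Liouville's inequality and \eqref{thetasize},
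$$G(\Theta(\tau))=0\qquad\text{or}\qquad e^{-O(B)}\leq|G(\Theta(\tau))|\ll1.$$
So Proposition \ref{theta}, with $P=O(B)$, decides exactly which of these polynomials vanish. This tells us whether $x\in Z$. If so, it gives each $j_k(x)$ with error $e^{-C'B}$, for any constant $C'$ we choose.

Now compute \eqref{product} by a balanced product tree, in fixed point arithmetic. Measure polynomials by the sum of the absolute values of their coefficients, which is a submultiplicative norm. Arrange that the error at each leaf, and the rounding error at each node, is at most $\rho$. For $S\subset Z$, the exact product over $S$ has norm at most
$$W_S=\prod_{x\in S}(1+|j_1(x)|+|j_k(x)|).$$
By induction on the tree, the computed product over $S$ has error at most $((1+\rho)^{2|S|-1}-1)W_S$.

The required $\rho$ depends on $W_Z$. Split $Z$ into its intersections with Galois orbits. For one orbit $\Omega$, the sum of $\log(1+|j_1|+|j_k|)$ over $\Omega$ is $O(\sum_{x\in\Omega}h^+(x))$, by \eqref{jheight}. In both of our applications $Z'$ will be stable under the Galois group of a number field of bounded degree, and \emph{we add this to the hypotheses}. Then $Z$ contains a proportion $\gg1$ of every orbit that it meets, and so $W_Z=e^{O(B)}$.

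As $N\leq B$, it suffices to take $\log(1/\rho)=O(B)$. All the numbers which occur then have $O(B)$ bits, and each of the $O(\log N)$ levels of the tree takes time $\Ot(NB)$.
\end{proof}

\section{Computing class polynomials}

\subsection{Proof of Theorem \ref{main}}

List the reduced period matrices of $Z_E$ by Proposition \ref{list}. The set $Z_E$ is Galois-stable, and $h^+$ is constant on Galois orbits. So by Corollary \ref{total}, the hypotheses of Proposition \ref{approx} hold for $Z'=Z_E$, with $B$ a constant multiple of $B_E$.

By Theorem \ref{size}, every coefficient of the class polynomials is a rational number whose numerator and denominator are at most $e^{C_0B}$ in absolute value, for a constant $C_0$. Compute it with error less than $\frac12e^{-2C_0B}$. It is then the only fraction with denominator at most $e^{C_0B}$ which is this close to the approximation, and it is a convergent of the approximation. The fast continued fraction algorithm finds it in time $\Ot(B)$.

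There are $O(|Z_E|)$ coefficients. The total time is therefore
$$\Ot(\Delta)+\Ot(|Z_E|B_E)=\Ot(\Delta).\eqno\square$$

\subsection{Optimality}\label{optimal}

\begin{prop}
Let $Z=Z_E\cap Y(\C)$ have $N$ points. For at least one of the four invariants $j_1$, $j_1-1$, $2j_1$, $2j_1-2$, the coefficients of $H_Z$ occupy $\gg N^2$ bits in total.
\end{prop}

\begin{proof}
Let $H$ be the polynomial for $j_1$. Let $z_i$ be the number of distinct zeros of $H^{(i)}$ in $[0,1]$, and let $e_i$ be the number of them which are endpoints. Rolle's theorem gives $z_{i+1}\geq z_i-1+e_{i+1}$. Since $z_0\geq e_0$ and $z_N=0$, we get $\sum_{i=0}^Ne_i\leq N$. Hence one of $H(T)$ and $H(T+1)$ has more than $N/2$ nonzero coefficients.

Doubling the invariant multiplies the coefficient $c_i$ of $T^{N-i}$ by $2^i$. If $c_i\neq0$, then $h(c_i)+h(2^ic_i)\geq i\log2$. Summing over $i$ gives the result.
\end{proof}

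Suppose that $E$ has no proper CM subfield and that $\X_E$ is not empty. Then all the varieties in $\X_E$ are simple, so the fibres of $\X_E\to Z_E$ have at most $2g$ elements. Lemma \ref{count} and the Brauer--Siegel theorem give $|Z_E|=\Delta^{1/2+o(1)}$. If $Z_E\subset Y(\C)$, the output for one of the four invariants therefore has $\Delta^{1-o(1)}$ bits. For example, this applies to curves of genus two and every primitive quartic CM field \cite{St}.

\section{Arbitrary CM points}

We now prove Theorem \ref{orbit}. Let $x\in Y(\C)$ be a CM point with lattice $\Lambda$. Let $R$ be the centre of its endomorphism ring and $D=|\Disc(R)|$. In this section $E=R\otimes\Q$ is a product of CM fields, and the Mumford--Tate group of $x$ lies in the torus $E^\times$. Put $f=[\Oo_E:R]\leq D$, $L=L_x$, $Z=\Gal(\Qa/L)\cdot x$ and $N=|Z|$. Then $|\Disc(L)|\leq D^{O(1)}$. The points of $Z$ all have the same $D$, $f$ and $L$. We use two known results:
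\begin{enumerate}
\item[(a)] $D\ll N^{O(1)}$, by Tsimerman's lower bound for Galois orbits \cite[Theorem 5.2]{Ts}.
\item[(b)] The reduced period matrices of the points of $Z$ have bit size $O(\log D)$, by Pila--Tsimerman \cite[Theorem 3.1]{PT}.
\end{enumerate}
Fix a small $\eta>0$, on which implied constants may now depend. By (a), it is enough to reach the running time $s^{O(1)}+N^2D^{O(\eta)}$, with the constant in the exponent independent of $\eta$.

\subsection{The height}

The lattice $\Oo_E\Lambda$ contains $\Lambda$ with index at most $f^{2g}$. It is a direct sum of fractional ideals of the factors of $E$. So the corresponding abelian variety is a product of varieties with CM by maximal orders of discriminant at most $D$. Proposition \ref{oneheight}, the Brauer--Siegel theorem and Faltings' isogeny inequality give
\begin{equation}\label{orderheight}
h^+(x)\ll D^\eta.
\end{equation}

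\subsection{Listing the orbit}

Reduce the input by Lemma \ref{reduce}, and compute $R$ by linear algebra. Factor $D$, which takes expected time $D^{o(1)}$ \cite{Di}. The order $R$, and the order of $L$ generated by the images of $R$, are maximal away from $D$. So we can now compute $\Oo_E$, $f$ and $\Oo_L$ in polynomial time \cite[\S4]{Le}.

Let $y\in Z$ have lattice $\Lambda_y$ and Riemann form $\psi_y$. For $\alpha\in L^\times$, let $\mu_y(\alpha)$ be the automorphism of $\Lambda_y\otimes L$ which is $\alpha$ on the $(-1,0)$-part and $1$ on the $(0,-1)$-part. The reflex norm is
$$r_y(\alpha)=\prod_{\sigma\in\Gal(L/\Q)}\sigma(\mu_y(\alpha))\in E^\times.$$
It can be computed from the period matrix. It is a similitude with multiplier $\Nm\alpha$, and it preserves both integrality and congruence to $1$ modulo $f$.

The main theorem of complex multiplication \cite{ST,De} says that an id\`ele of $L$ acts on $y$ by applying its reflex norm to the lattice, for a suitable normalization of the Artin map. Since $f\Oo_E\subset R$, the ray class group $\mathcal C$ of $L$ modulo $f$ acts transitively on $Z$. Explicitly, let $\fp$ be a prime above $p\nmid f$. Choose $\varpi\in\Oo_L$ which is a uniformizer at $\fp$ and a unit at the other primes above $p$. Then $\fp$ sends $y$ to
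\begin{equation}\label{action}
\big(f\,r_y(\varpi)\Lambda_y+(\Nm\fp)\Lambda_y,\ \ \psi_y/\Nm\fp\big),
\end{equation}
because this lattice equals $r_y(\varpi)\Lambda_y$ at $p$ and $\Lambda_y$ at all other primes.

It remains to find generators of $\mathcal C$. Let $\mathcal C'$ be a proper subgroup, and let $\lambda$ be a nontrivial character of $\mathcal C/\mathcal C'$. Fix a smooth function $\phi\geq0$, supported in $[\frac12,1]$ and of integral $1$. Mellin inversion and the convexity bound give a constant $c$, depending only on $g$, such that
$$\sum_{(\fc,f)=1}\big(1-\mathrm{Re}\,\lambda(\fc)\big)\,\phi(\Nm\fc/X)=\kappa X+O(D^cX^{1/2}).$$
Here $\fc$ runs over integral ideals of $L$, and
$$\kappa=\mathrm{Res}_{s=1}\zeta_L(s)\prod_{\fp\mid f}(1-1/\Nm\fp)\gg D^{-\eta}$$
by the Brauer--Siegel theorem. Take $X$ to be a large constant times $D^{2c+2}$. Then $\gg XD^{-\eta}$ ideals of norm at most $X$ are prime to $f$ and lie outside $\mathcal C'$. Each integer up to $X$ is the norm of $O(D^\eta)$ ideals. So, with probability $\gg D^{-2\eta}$, a random integer $n\leq X$ is divisible by a prime $\fp\nmid f$ whose class is not in $\mathcal C'$.

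A chain of subgroups of $\mathcal C$ has length $O(\log D)$. By Markov's inequality, the primes $\fp\nmid f$ dividing $O(D^{3\eta})$ independent random integers $n\leq X$ generate $\mathcal C$ with probability at least $3/4$. We find these primes by factoring, in expected time $D^{O(\eta)}$.

Now search outwards from $x$, applying \eqref{action} for each of these primes and reducing after every step. By (b), each step takes time $(\log D)^{O(1)}$. In time $ND^{O(\eta)}$ we obtain a subset of $Z$, which is all of $Z$ with probability at least $3/4$. We run the remaining steps on this subset as if it were $Z$, and stop if one of them fails. This does not increase the time bound, so we may assume that we have found $Z$.

\subsection{Recognizing the coefficients}

The set $Z$ is stable under $\Gal(\Qa/L)$, and $[\Q(x):\Q]\ll N$. By \eqref{orderheight}, Proposition \ref{approx} applies with $B$ a constant multiple of $ND^\eta$. By \eqref{jheight} and \eqref{product}, each coefficient $\alpha\in L$ has height $O(B)$. So, in terms of our integral basis $\omega_1,\dots,\omega_n$ of $L$, there is a relation $n_0\alpha=\sum_in_i\omega_i$ with $n_0\neq0$ and integers $n_i$ of $O(B)$ bits.

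Let $W$ be a power of $2$. Choose $\tilde\alpha,\tilde\omega_i\in W^{-1}\Z[i]$ within $O(1/W)$ of $\alpha,\omega_i$. Consider the lattice of vectors
$$\Big(n_0,\dots,n_n,\ W\big(n_0\tilde\alpha-\textstyle\sum_in_i\tilde\omega_i\big)\Big)\in\Z^{n+1}\times\Z[i].$$
It contains a nonzero vector of length $e^{O(B)}$, where the implied constant does not depend on $W$. Quasi-linear LLL reduction \cite{NSV} finds such a vector in time $\Ot(B+\log W)$.

For this vector, the element $n_0\alpha-\sum_in_i\omega_i$ of $L$ has height $O(B)$ and modulus at most $e^{O(B)}/W$. If $\log W$ is a large enough multiple of $B$, Liouville's inequality forces this element to vanish. Then $n_0\neq0$, because the $\omega_i$ are linearly independent, and we have found $\alpha$.

There are $O(N)$ coefficients, so this stage takes time $\Ot(NB)+N(\log D)^{O(1)}=N^2D^{O(\eta)}$. This completes the proof of Theorem \ref{orbit}. \qed

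\begin{thebibliography}{99}

\bibitem{AGHM} F. Andreatta, E. Goren, B. Howard, K. Madapusi Pera, \emph{Faltings heights of abelian varieties with complex multiplication}, Ann. of Math. 187 (2018).

\bibitem{Bo} J.-B. Bost, \emph{Arakelov geometry on abelian varieties}, Max-Planck-Institut preprint, 1996.

\bibitem{Br} R. Brent, \emph{Fast multiple-precision evaluation of elementary functions}, J. ACM 23 (1976).

\bibitem{BY} J. Bruinier, T. Yang, \emph{CM-values of Hilbert modular functions}, Invent. Math. 163 (2006).

\bibitem{Co} P. Colmez, \emph{P\'eriodes des vari\'et\'es ab\'eliennes \`a multiplication complexe}, Ann. of Math. 138 (1993).

\bibitem{CMSV} E. Costa, N. Mascot, J. Sijsling, J. Voight, \emph{Rigorous computation of the endomorphism ring of a Jacobian}, Math. Comp. 88 (2019).

\bibitem{De} P. Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, expos\'e 389 (1971).

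\bibitem{Di} J. Dixon, \emph{Asymptotically fast factorization of integers}, Math. Comp. 36 (1981).

\bibitem{EK} N. Elkies, J. Kieffer, \emph{Fast evaluation of Riemann theta functions in any dimension}, preprint, 2025.

\bibitem{En} A. Enge, \emph{The complexity of class polynomial computation via floating point approximations}, Math. Comp. 78 (2009).

\bibitem{ET} A. Enge, E. Thom\'e, \emph{Computing class polynomials for abelian surfaces}, Exp. Math. 23 (2014).

\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem{GHKRW} P. Gaudry, T. Houtmann, D. Kohel, C. Ritzenthaler, A. Weng, \emph{The 2-adic CM method for genus 2 curves with application to cryptography}, ASIACRYPT 2006.

\bibitem{GL} E. Goren, K. Lauter, \emph{Genus 2 curves with complex multiplication}, Int. Math. Res. Not. (2012).

\bibitem{HP} P. Habegger, F. Pazuki, \emph{Bad reduction of genus 2 curves with CM Jacobian varieties}, Compos. Math. 153 (2017).

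\bibitem{Ig} J. Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem{KP} S. Kawaguchi, F. Pazuki, \emph{Infinite extensions with finitely many CM moduli}, arXiv:2603.16358.

\bibitem{K2} P. K{\i}l{\i}\c{c}er, H. Labrande, R. Lercier, C. Ritzenthaler, J. Sijsling, M. Streng, \emph{Plane quartics over $\Q$ with complex multiplication}, Acta Arith. 185 (2018).

\bibitem{K1} P. K{\i}l{\i}\c{c}er, K. Lauter, E. Lorenzo Garc\'ia, R. Newton, E. Ozman, M. Streng, \emph{A bound on the primes of bad reduction for CM curves of genus 3}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{Kl} H. Klingen, \emph{Introductory lectures on Siegel modular forms}, Cambridge University Press, 1990.

\bibitem{LV} K. Lauter, B. Viray, \emph{An arithmetic intersection formula for denominators of Igusa class polynomials}, Amer. J. Math. 137 (2015).

\bibitem{Le} H. W. Lenstra, Jr., \emph{Algorithms in algebraic number theory}, Bull. Amer. Math. Soc. 26 (1992).

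\bibitem{Mu} D. Mumford, \emph{On the equations defining abelian varieties II}, Invent. Math. 3 (1967).

\bibitem{NSV} A. Novocin, D. Stehl\'e, G. Villard, \emph{An LLL-reduction algorithm with quasi-linear time complexity}, STOC 2011.

\bibitem{Pa} F. Pazuki, \emph{Theta height and Faltings height}, Bull. Soc. Math. France 140 (2012).

\bibitem{PT} J. Pila, J. Tsimerman, \emph{The Andr\'e--Oort conjecture for the moduli space of abelian surfaces}, Compos. Math. 149 (2013).

\bibitem{Sc} A. Sch\"onhage, \emph{Schnelle Berechnung von Kettenbruchentwicklungen}, Acta Inform. 1 (1971).

\bibitem{ST} G. Shimura, Y. Taniyama, \emph{Complex multiplication of abelian varieties and its applications to number theory}, Math. Soc. Japan, 1961.

\bibitem{Sh} V. Shoup, \emph{On the deterministic complexity of factoring polynomials over finite fields}, Inform. Process. Lett. 33 (1990).

\bibitem{St} M. Streng, \emph{Computing Igusa class polynomials}, Math. Comp. 83 (2014).

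\bibitem{Su} A. Sutherland, \emph{Computing Hilbert class polynomials with the Chinese remainder theorem}, Math. Comp. 80 (2011).

\bibitem{Ts} J. Tsimerman, \emph{The Andr\'e--Oort conjecture for $\A_g$}, Ann. of Math. 187 (2018).

\bibitem{YZ} X. Yuan, S.-W. Zhang, \emph{On the averaged Colmez conjecture}, Ann. of Math. 187 (2018).

\end{thebibliography}

\end{document}
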